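\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ass}[2]{\medskip\noindent{\bf #1.} {\sl #2}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mer}{\operatorname{Mer}}

\begin{document}

\title{The map $\epsilon_{\tilde M}$ over the real field: a proof through non-invariant weighted orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

In [IX], Waldspurger proves the following step of the stabilisation of the twisted trace formula. Let $K\tilde G$ be a twisted $K$-space over $\R$ with a unitary character $\omega$, let $K\tilde M$ be a Levi $K$-space, and let $f$ be a $K$-finite test function. Under the induction hypotheses of the stabilisation, there is a cuspidal function $\epsilon_{K\tilde M}(f)$ on $K\tilde M(\R)$ such that
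$$I^{K\tilde M}(\gamma,\omega,\epsilon_{K\tilde M}(f))=I_{K\tilde M}^{K\tilde G,\mathcal E}(\gamma,\omega,f)-I_{K\tilde M}^{K\tilde G}(\gamma,\omega,f).$$
This function is $K$-finite and of Schwartz type, its Fourier transform is meromorphic, and its formation commutes with the centre of the enveloping algebra. We give a shorter proof of the whole statement (theorem 1.2).

The proof in [IX], published as chapter IX of [MW], is the only one we know. For untwisted groups, Arthur shows by local means that the difference vanishes [A6]. In the twisted case the vanishing is proved in [X] by a global argument which depends on the theorem, so it cannot be used here. We quote nothing from [IX] or [X]. Like [IX], we use the earlier articles of the series, including the case of quasi-split spaces with inner torsion, which [V] deduces from Arthur's work.

In [IX], the behaviour at infinity comes from three families of maps $\theta_{\tilde M}$ and from compactly supported variants of the weighted orbital integrals. These have to be constructed, with a new normalisation of the intertwining operators, and then stabilised (sections 5 to 7 there). The $K$-finiteness comes from the symmetric local trace formula, its stable and endoscopic forms, and a study of the resulting kernels (8.4 to 8.9 there).

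None of these objects appears below. We use instead the fact that the non-invariant weighted orbital integrals already have compact support. A triangular elimination writes the difference as a finite sum of such integrals, plus the orbital integral of a $K$-finite function built from weighted characters. This decomposition is not canonical, but it is compatible with Arthur's multipliers. Under the multiplier $\cosh(t\sqrt\Omega)$, where $\Omega$ is the Casimir element, the non-invariant integrals grow at a fixed exponential rate. This excludes the elliptic representations with large infinitesimal character.

Section 1 fixes the notation and lists the results we assume. Sections 2 and 3 treat the differential equations and the jumps. Their plan is that of [A2], [A6] and [IX], and the reduction to the Casimir element is Waldspurger's idea. Here both sections rest on one counting lemma, and the stable and endoscopic cases are settled by the same computation. The constants in the jump relations are never calculated.

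Section 4 contains two elementary estimates. The second is a form of a lemma used for the same purpose in [A6] and [IX]. Section 5 carries out the elimination, and section 6 constructs the map. The idea of comparing non-invariant distributions directly is due to Labesse [L], for base change; see also the transfer conjecture of [A5]. The use of multipliers to separate infinitesimal characters goes back to [AC].

\section{The situation}

\subsection{Notation}
We use the definitions of [I], [II], [IV], [V] and [W2], with all Haar measures fixed. We write $G,L,M$ for the spaces $K\tilde G,K\tilde L,K\tilde M$, we write $\cA_L$ for $\cA_{\tilde L}$, and we omit $\omega$. Symbols such as $\mathfrak g$, $G_\eta$, $\hat G$ and $\fZ(G)$ refer to the underlying groups. There are two cases:

(A) $G$ is a $K$-space and $\omega$ is unitary;

(B) $G$ is a single space, quasi-split with inner torsion. Functions may then transform by a fixed unitary character of a central induced torus.

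An endoscopic datum with auxiliary data gives a space of type (B). We take the auxiliary data unitary, so that transfer factors have absolute value $1$. Different choices are identified as in [I] 2.5.

The universal Cartan space $\mathfrak h_\R$ carries a Euclidean form invariant under the Weyl group $W$, under $\theta$ and under the Galois group $\Gamma$ ([IV] 1.1). It defines the measures on the spaces $\cA_L$ and an invariant bilinear form on $\mathfrak g$. For endoscopic groups we use its restriction to $\mathfrak h^\theta_\R$. We view $\fZ(G)$ as the algebra of $W$-invariant polynomials on $\mathfrak h^*$, or on an affine subspace if there is a central character. An element of $\fZ(G)$ keeps its name when it is sent to a Levi or endoscopic group. We denote by $\Omega$ a Casimir element for the form, modified if we wish by an element of $\Sym(\mathfrak z(G))$. Its images are of the same kind.

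Let $I(L)$ be the quotient of $C_c^\infty(L(\R))$ by the functions with zero orbital integrals. The space $I_{ac}(L)$ is defined likewise, from the functions whose support is proper over $\cA_L$ under $H_L$. The images of the $K$-finite functions are $I(L,K)$ and $I_{ac}(L,K)$. The stable versions are denoted by $SI$. For a tempered character $\pi$ and $X\in\cA_L$, let $I(\pi,X,g)$ be the integral of $g$ against $\pi$ on the fibre $H_L=X$. When this is a Schwartz function of $X$, its Fourier transform on $i\cA_L^*$ is denoted by $I(\pi,\lambda,g)$.

\subsection{Statement of the theorem}
Let $\Mer(L)$ be the space of meromorphic functions $F$ on $\cA_{L,\C}^*$ which have no pole on $i\cA_L^*$ and satisfy the following condition. For every $R>0$ there is a finite product $q$ of functions $\langle\lambda,\check\alpha\rangle-c$, with $\alpha$ a root of $A_L$ in $G$, such that $qF$ is holomorphic and rapidly decreasing for $|\re\lambda|<R$. Superfluous factors of $q$ can be cancelled by Cauchy's formula. So $F$ is rapidly decreasing near every vertical strip with compact base which contains no pole. In particular $F$ is a Schwartz function on $i\cA_L^*$.

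Fix a Levi space $M$ of $G$. In case (A), for $\gamma\in M(\R)$ strongly regular in $G$, put
$$\varphi_f(\gamma)=I_M^{G,\mathcal E}(\gamma,f)-I_M^G(\gamma,f).$$
In case (B) put $\varphi_f=0$. Of the induction hypotheses of [V] 1.1, which are those of [IX], we assume only

(Hyp) $I_L^{L_1,\mathcal E}=I_L^{L_1}$ at strongly regular elements, for all Levi spaces $L\subset L_1$ of $G$ such that $L_1\ne G$ or $L\supsetneq M$.

\ass{Theorem}{In case (A), under (Hyp), there is a unique linear map $\epsilon:I(G,K)\to I_{ac}(M)$ such that $I^M(\gamma,\epsilon(f))=\varphi_f(\gamma)$ for all strongly $G$-regular $\gamma$. It has the following properties.

(i) $\epsilon(f)$ is cuspidal, and $\epsilon(zf)=z\epsilon(f)$ for $z\in\fZ(G)$.

(ii) For every elliptic representation $\pi$ of $M(\R)$, $I(\pi,X,\epsilon(f))$ is a Schwartz function of $X$, and $I(\pi,\lambda,\epsilon(f))$ extends to an element of $\Mer(M)$.

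(iii) $\epsilon(f)$ belongs to $I_{ac}(M,K)$.}

This is the content of [IX] 8.3 and corollary 8.9. It will be proved in section 6.

\subsection{Weighted orbital integrals}
The invariant integrals are defined from the non-invariant ones by
$$(1)\qquad J_L^G(\gamma,f)=\sum_{L_1\supset L}I_L^{L_1}(\gamma,\phi_{L_1}(f)).$$
Here $\phi_L(f)\in I_{ac}(L)$, and $I(\pi,\lambda,\phi_L(f))$ is the weighted character $J_L^G(\pi_\lambda,f)$. The map $\phi_L$ preserves $K$-finiteness ([W2] 6.4, 6.5; [V] 1.2, 1.3).

Fix an elliptic relevant endoscopic datum ${\bf M}'=(M',\mathcal M',\tilde\zeta)$ of $M$. In case (B) we always take the principal datum, with $M'=M$. For $L\supset M$, consider the torus $Z_L=Z(\hat M)^{\Gamma,\hat\theta}/Z(\hat L)^{\Gamma,\hat\theta}$. Each $\tilde s=s\hat\theta\in\tilde\zeta Z_L$ defines a datum ${\bf L}'(\tilde s)$ of $L$.

Let $E$ be the finite set of pairs $e=(L,\tilde s)$ for which this datum is elliptic. We write $e|L$. We denote by $L'_e$ the endoscopic space, by $f^e$ the transfer of functions and by $\tr_e$ the dual transfer. Transfer commutes with induction and with $\fZ(G)$. The coefficient $i(e)=i_{M'}(L,L'_e)$ is the inverse of the degree of the isogeny
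$$Z_L\to Z_e:=Z(\hat M')^\Gamma/Z(\hat L'_e)^\Gamma.$$

Put $(L,\tilde s)\le(L_1,\tilde s_1)$ if $L\subset L_1$ and $\tilde s_1$ maps to $\tilde s$. The $L'_e$ with $e\le e_1$ are the Levi spaces of $L'_{e_1}$ containing $M'$. Let $S_e^{e_1}$ be the corresponding stable weighted orbital integral ([V] 1.4). The least element of $E$ is $0=(M,\tilde\zeta)$, and we put $\tr=\tr_0$.

Let $e|L$ and $L\subset L_1$. For $f\in I_{ac}(L_1)$ and a strongly $G$-regular stable class $\delta$ of $L'_e$, we have
$$(2)\qquad\sum_{e_1\ge e,\ e_1|L_1}i(e_1)S_e^{e_1}(\delta,f^{e_1})=i(e)\,I_L^{L_1}(\tr_e\delta,f),$$
{\it except that $\varphi_f(\tr\delta)$ must be added to the right side when $e=0$ and $L_1=G$}. Indeed, the coefficients are multiplicative, so in case (A) the left side is $i(e)I_L^{L_1,\mathcal E}(\tr_e\delta,f)$ by definition ([V] 1.8), and (Hyp) applies. In case (B), (2) is [V] proposition 1.13.

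In case (B), call $(L,1)$ principal. For any other $e$, the derived group of $L'_e$ has smaller dimension than that of $G$. Each assertion below is proved first in case (B), by induction on this dimension, and then in case (A).

We need two more facts.

(3) $\varphi_f(\gamma)=0$ if $\gamma$ is not elliptic in $M$.

Indeed the descent formulas ([II] 1.7, 1.15; [V] section 1) express both terms of $\varphi_f(\gamma)$ in the same way through proper Levi spaces of $G$, and (Hyp) applies.

(4) Let $\eta\in L(\R)$ be semisimple with $L_\eta=G_\eta$. Near $\eta$, the functions $I_L^G(\cdot,f)$ and $I_L^{G,\mathcal E}(\cdot,f)$ are orbital integrals of elements of $I(L)$. In case (B), $S_L^G(\cdot,f)$ is a stable orbital integral there ([V] 1.3, 1.4, 1.9).

\subsection{Charts}
A {\it chart} of $M$ is a map $\gamma(X)=\exp(X)\gamma_0$, where $\gamma_0$ is a real point of a maximal twisted torus $\tilde T$ and $X$ runs over $V=\mathfrak t^\theta(\R)$. Finitely many charts meet all semisimple classes. We may assume that $\omega$ is trivial on $T^\theta(\R)$, since otherwise all integrals vanish. We write $[\gamma]$ for the orbital integral at $\gamma$, in $M$ or in a larger Levi space.

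Either no strongly regular point of a chart $\delta(X)$ of $M'$ corresponds to a point of $M(\R)$, or the chart corresponds to a chart $\gamma(X)$ with the same $V$. In the first case let $\bd(X)$ be the stable orbital integral at $\delta(X)$; its transfer is zero. In the second case let $\bd(X)$ be this integral divided by the transfer factor $\Delta(\delta(X),\gamma(X))$. Then the following hold.

(1) $\tr\bd(X)=\sum_yc_y[\gamma_y(X)]$, where the $c_y$ are constants and the charts $\gamma_y$ represent the classes in the stable class of $\gamma$ ([KS] theorem 5.1.D).

(2) If $\tilde T$ is elliptic in $M$, then $[\gamma(X)]$ is a linear combination, with constant coefficients, of families $\tr\bd(X)$ attached to various ${\bf M}'$ ([I] 4.9).

(3) With the auxiliary data of $L'_e$, the transfer factor on a chart is locally a constant times $e^{\lambda_e(X)}$. The linear form $\lambda_e$ vanishes on the derived algebra of $L'_e$ ([I] 2.8).

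An element $z\in\fZ(G)$ acts on ordinary orbital integrals, evaluated at $[\gamma(X)]$ or at $\bd(X)$, by one and the same constant coefficient operator $z_T$. The algebra of all constant coefficient operators on $V$ is a finite module over the algebra of the $z_T$.

\section{Stabilisation of the differential equations}

In this section and the next, $\tilde T$ is elliptic in $M$ and corresponds to a torus $\tilde T'$ of $M'$. The functions $f$ need not be $K$-finite.

\subsection{Counting walls}
Over $\C$ we identify $\tilde T/(1-\theta)T$ with $\tilde T'$. A {\it wall} of $L$, or of $L'_e$, is an irreducible component of the set of points of this variety which are not regular in $L$, or in $L'_e$. At a generic point of a wall the connected centraliser has just two roots $\pm\alpha$. The wall is {\it transverse} if the projection $\check\alpha_M$ of the coroot on $\cA_M$ is not zero.

Suppose that $L\supset M$ has corank one, that is, $\dim\cA_M^L=1$. The character groups of $Z_L$ and of $Z_e$, for $e|L$, are lattices in the line $\cA_M^L$. Let $\ell$ and $\ell_e$ be the lengths of their generators. By the definition of $i(e)$,
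$$(1)\qquad i(e)\ell_e=\ell.$$

\ass{Lemma}{Every wall of $L'(\tilde s)$ is a wall of $L$. A transverse wall $\cW$ of $L$, with root $\alpha$, is a wall of $L'(\tilde s)$ if and only if $\check\alpha(s)=1$. These $\tilde s$ form a subset $E_\cW$ of $E$, and $\ell\,|E_\cW|=|\check\alpha_M|$.}

Proof. Let $\eta$ be a point of $\tilde T$. Write it as $\nu\in T$ times an element fixing a pinning. For a root $\beta$ of $T$, let $N\beta$ be the sum of its $\theta$-orbit, and put $x=N\beta(\nu)$ and $y=N\check\beta(s)$. We use the description of the roots in [KS] 1.3, [I] 1.6 and [W1] 3.3.

If $\beta$ has type 1, it gives a root of $L_\eta$ when $x=1$, with coroot $N\check\beta$. It gives a root of the centraliser in $L'(\tilde s)$ when $x=y=1$.

The orbits of types 2 and 3 come in pairs with the same $N\beta$ and $N\check\beta$. A pair gives a root of $L_\eta$ when $x=1$, with coroot $2N\check\beta$, and when $x=-1$, with coroot $N\check\beta$. It gives a root of the centraliser in $L'(\tilde s)$ when $y=1$ and $x^2=1$, or when $y=-1$ and $x=1$.

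In each case the condition for $L'(\tilde s)$ is the condition for $L$ together with $\check\alpha(s)=1$. If it holds for a transverse wall, then $L'(\tilde s)\ne M'$, so the datum is elliptic. Finally, $\check\alpha$ restricts to the character $\check\alpha_M$ of $Z_L\simeq\C^\times$, which has degree $|\check\alpha_M|/\ell$. $\square$

\subsection{Arthur's operators}
By [A1] proposition 11.1, lemmas 12.1 and 12.4, and [A2] section 1, we have on each chart
$$(1)\qquad I_M^G(\gamma,zf)=\sum_{L\supset M}\partial_M^L(z)\,I_L^G(\gamma,f),\qquad\partial_M^M(z)=z_T.$$
We recall the formula for $\partial_M^G(z)$. Let $\mathfrak q$ be the sum of the root spaces of $T$. Define $\Gamma_\gamma:\Sym(\mathfrak q)\otimes\Sym(\mathfrak t)\to\mathfrak U(\mathfrak g)$ by symmetrising
$$F_1\otimes\dots\otimes F_m\otimes U\mapsto(R_{\mathrm{ad}_\gamma F_1}-L_{F_1})\cdots(R_{\mathrm{ad}_\gamma F_m}-L_{F_m})U,$$
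where $R_F$ and $L_F$ are right and left multiplication. For regular $\gamma$ this is a filtered isomorphism, as one sees on the graded spaces. If $\Gamma_\gamma^{-1}z=\sum_jY_j(\gamma)\otimes U_j$, then
$$\partial_M^G(z)=\sum_jc_M(Y_j(\gamma))\;D^{1/2}\circ\partial(U_j)\circ D^{-1/2}.$$
Here $D$ is the Weyl discriminant. The character $\omega$ only affects the scalars by which $(1-\theta)\mathfrak t$ acts.

The linear form $c_M$ is defined as follows. For a parabolic space $P$ with Levi $M$, let $\mathfrak p^1$ be the kernel of $\mathfrak p\to\cA_{M,\C}$. Let $\mu_P$ be the projection of $\mathfrak U(\mathfrak g)$ on $\Sym(\cA_{M,\C})$ along $\mathfrak p^1\mathfrak U(\mathfrak g)+\mathfrak U(\mathfrak g)\mathfrak u_{\bar P}$. Then $c_M(Y)=\sum_P\mu_P(Y)_d/\theta_P$. The index $d$ denotes the component of degree $d=\dim\cA_M^G$, and $\theta_P$ is the usual normalised product of simple coroots.

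These formulas are algebraic, so the operators are the same on stably conjugate charts. By 1.4(1), equation (1) therefore holds with $\tr\bd(X)$ in place of $\gamma$.

Call a differential operator on $V$ {\it evanescent} if its coefficients are meromorphic on $V_\C$ and tend to $0$ at $X+r\xi$ as $r\to+\infty$, for every $X$ and generic $\xi\in\mathfrak h_\R^\theta$. Let $\Box$ be the holomorphic Laplacian of $V_\C$. For a wall $\cW$ with reduced equation $P_\cW$, put $p_\cW=\Box\log P_\cW$. This does not depend on the equation, since the invertible functions on a torus are multiples of characters.

\ass{Lemma}{Suppose $M\ne G$. Then $\partial_M^G(z)$ is evanescent. If $d\ge2$, then $\partial_M^G(\Omega)=0$. If $d=1$, then $\partial_M^G(\Omega)=-\sum_\cW|\check\alpha_M|\,p_\cW$, the sum being over the transverse walls.}

Proof. The coefficients are rational in $\gamma$. Put $\gamma_r=\exp(r\xi)\gamma$, and write $\mathfrak q=\mathfrak q^+\oplus\mathfrak q^-$ according to the signs of the roots on $\xi$. Let $\tau_r$ be $\mathrm{ad}_{\gamma_r}^{-1}$ on $\mathfrak q^+$ and the identity on $\mathfrak q^-$. In $\Gamma_{\gamma_r}\tau_r$, the factor attached to $F$ tends to $R_F$ if $F\in\mathfrak q^+$, and to $-L_F$ if $F\in\mathfrak q^-$. So $\Gamma_{\gamma_r}\tau_r$ tends to a filtered isomorphism.

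Hence $\Gamma_{\gamma_r}^{-1}z=\tau_r(\Gamma_{\gamma_r}\tau_r)^{-1}z$ has a limit in $\Sym(\mathfrak q^-)\otimes\Sym(\mathfrak t)$. The limit is invariant under $T^{\theta,0}$, so it lies in $1\otimes\Sym(\mathfrak t)$. Now $c_M(1)=0$, and the derivatives of $\log D$ remain bounded at $\gamma_r$. This proves the first assertion.

Choose a basis $(F_i)$ of $\mathfrak q$ such that $F_i$ has weight $\alpha_i$ under $T^{\theta,0}$ and eigenvalue $c_i$ under $\mathrm{ad}_\gamma$. Let $(F_i^*)$ be the dual basis. Then $[F_i,F_i^*]=\alpha_i\in\mathfrak t^\theta$. Let $Y_i$ be the symmetric product of $F_i$ and $F_i^*$. Modulo $\Sym(\mathfrak t)$ we have
$$\Omega\equiv\sum_iY_i,\qquad\Gamma_\gamma(Y_i\otimes1)\equiv(1-c_i)(1-c_i^{-1})Y_i.$$
Also $\mu_P(Y_i)=\mp\alpha_{i,M}/2$ when $\pm\alpha_i$ is non-negative for $P$. So $c_M(Y_i)$ is $0$ if $d\ge2$, and $-|\alpha_{i,M}|$ if $d=1$. On the chart, $c_i$ is a constant times $e^{\alpha_i(X)}$. For $d=1$ we get
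$$\partial_M^G(\Omega)=-\sum_i\frac{|\alpha_{i,M}|}{(1-c_i)(1-c_i^{-1})}=-\frac12\sum_i|\check\alpha_{i,M}|\;\Box\log(1-c_i).$$
Along a wall exactly two of the functions $1-c_i$ vanish. Their weights are $\pm\alpha$ and their zeros are simple. The formula follows. $\square$

\subsection{Stable versions of the operators}
In case (B), define $\sigma_M^G(z)$ recursively by
$$\partial_M^G(z)=\sum_{e|G}i(e)\sigma^e(z).$$
Here $\sigma^e$ is the operator $\sigma_{M'}^{L'_e}$, conjugated by the exponential of 1.4(3) so that it applies to functions of $\bd(X)$. Thus $\sigma^0(z)=z_T$, and $\sigma^e(z)$ is evanescent for $e\ne0$. In both cases put
$$A^L(z)=\sum_{e|L}i(e)\sigma^e(z)-\partial_M^L(z).$$
This operator is evanescent. It is zero in case (B), and also for $L=M$. We show that

(1) $A^L(\Omega)=0$.

Let $e|L$ with $L\neq M$. We claim that $\sigma^e(\Omega)=0$ in corank at least two. In corank one, we claim that $\sigma^e(\Omega)=-\ell_e\sum p_\cW$, summed over the transverse walls of $L'_e$. With these values, 2.1 and lemma 2.2 give in corank one
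$$\sum_{e|L}i(e)\sigma^e(\Omega)=-\sum_\cW\ell\,|E_\cW|\,p_\cW=\partial_M^L(\Omega).$$
In higher corank both sides vanish. In case (B) this shows that the claimed values solve the recursion, so they are correct. In case (A) it is (1).

\subsection{The equation satisfied by $\varphi_f$}

\ass{Proposition}{For all $z\in\fZ(G)$ we have $\varphi_{zf}=z_T\varphi_f$.}

Proof. For $e_1|G$, put
$$R^{e_1}=S_0^{e_1}(\bd,zf^{e_1})-\sum_{e\le e_1}\sigma^e(z)S_e^{e_1}(\bd,f^{e_1}).$$
By 1.3(2) and 2.2(1),
$$(1)\qquad\sum_{e_1|G}i(e_1)R^{e_1}=\varphi_{zf}(\tr\bd)-z_T\varphi_f(\tr\bd)-\sum_LA^L(z)I_L^G(\tr\bd,f).$$
In case (B) the right side is zero. The non-principal terms on the left vanish by induction, so the principal term vanishes too. Consequently, in case (A), the left side is zero.

We show that $A^L(z)=0$ by induction on $L$. Since $L$ can be taken as the ambient space, we may suppose that $L=G$ and that the other $A^L(z)$ vanish. Then
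$$\varphi_{zf}(\tr\bd)-z_T\varphi_f(\tr\bd)=A^G(z)\,I^G(\tr\bd,f).$$
By 2.3(1), the map $f\mapsto\varphi_f(\tr\bd)$ intertwines $\Omega$ and $\Omega_T$. Replacing $f$ by $\Omega f$, we see that $[A^G(z),\Omega_T]$ kills all the functions $I^G(\tr\bd,f)$. These have arbitrary germs at a strongly regular point, so the commutator is zero.

Suppose $A^G(z)\ne0$, and let $p(X,\xi)$ be its principal symbol. The Poisson bracket of $p$ with $(\xi,\xi)$ vanishes. By analytic continuation, $p(X+r\xi,\xi)$ is independent of $r$ for complex $X$ and $\xi$. For generic $\xi\in\mathfrak h_\R^\theta$ it tends to $0$ as $r\to+\infty$. So $p=0$, a contradiction. The proposition now follows from (1) and 1.4(2). $\square$

\section{Jumps}

Let $\eta\in\tilde T(\R)$ be a generic point of a wall $\cW$ of $G$ whose root $\alpha$ is real. Then $H=\check\alpha/|\check\alpha|$ lies in $\cA_M$. Let $L\supset M$ be the Levi space with $\cA_M^L=\R H$. We have $L_\eta=G_\eta$, with derived algebra $\mathfrak{sl}_2(\R)$. The stabiliser in $W^\theta$ of the image of $\eta$ is generated by the reflection $\rho$ attached to $\alpha$. So $\eta$ is strongly regular in $M$, and $\exp(rH)\eta$ is strongly regular in $G$ for small complex $r\ne0$.

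\subsection{Rays}
Let $\eta_1\in L(\R)$ be semisimple, with a centraliser of semisimple rank one. Let $Y$ be a real element of the derived algebra of this centraliser with $(Y,Y)=-1$. The family of distributions $[\exp(rY)\eta_1]$ on $L(\R)$, for small $r>0$, is called a {\it ray}. It is {\it compact} or {\it non-compact} according as the derived algebra is $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$. A compact ray tends to $0$ with $r$, because of the factor $|D|^{1/2}$.

(1) A linear combination of non-compact rays which tends to $0$ is zero.

Indeed, we may assume that all the rays have the same $\eta_1$. Harish-Chandra descent turns the combination into $a\,m_r^++a'm_r^-$, with $a,a'$ constant. Here $m_r^\pm$ are the Leray measures on the two sheets of the hyperboloid $(Z,Z)=-r^2$ in $\mathfrak{sl}_2(\R)$. Their limits are the measures on the two half-cones, which are linearly independent. This proves (1).

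For $\eta_1=\eta$, the same descent shows that a constant multiple $b_\eta(r)$ of $[\exp(rY)\eta]+[\exp(-rY)\eta]$ has the same limit as $[\exp(rH)\eta]$. That limit is the distribution on $L(\R)$ induced from the orbital integral of $\eta$ in $M$.

For functions of a small real $r\ne0$, write $u\sim v$ if $u-v=a+a'r+o(r)$, with the same constants on both sides of $0$. Arthur's jump formula ([A1] lemma 13.1), for the derivatives of order $0$ and $1$ along $H$, reads
$$(2)\qquad I_M^G(\exp(rH)\eta,f)\sim-|\check\alpha|\;\cT I_L^G(b_\eta,f),$$
where, for a function $B$ of $r>0$,
$$\cT B(r)=B(0+)\log|r|+\kappa_0\,|r|\,B'(0+).$$
The limits exist by 1.3(4). The constant $\kappa_0$ is absolute and its value will not matter. When the formula is written with a single elliptic orbital integral, it involves the measures on the two tori and the number, $1$ or $2$, of $L_\eta(\R)$-orbits in the two-sheeted hyperboloid. The definition of $b_\eta$ absorbs these factors.

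\subsection{Transfer of rays}
Take corresponding charts with origins $\eta$ and $\eta'$. In 1.4(1) we have $\gamma_y(rH)=\exp(rH)\eta_y$, and each $\eta_y$ satisfies our hypotheses with the same $L$ and $H$. Put $b=\sum_yc_yb_{\eta_y}$.

Let $e\in E_\cW$. The centraliser of $\eta'$ in $L'_e$ has derived algebra $\mathfrak{sl}_2(\R)$. Choose $Y'$ in it with $(Y',Y')=-1$. Stable descent ([S]; [I] section 4) turns stable orbital integrals near $\eta'$ into constant multiples of the Leray measures of whole hyperboloids. So a constant multiple $b_e(r)$ of the stable orbital integral at $\exp(rY')\eta'$ tends to the distribution induced from $\bd(0)$.

\ass{Lemma}{We have $\sum_{e\in E_\cW}\tr_eb_e(r)=|E_\cW|\,b(r)$.}

Proof. Cayley transforms in the two centralisers carry $\exp(irH)\eta$ to a point $\exp(rY)\eta$, and $\exp(irH)\eta'$ to $\exp(rY')\eta'$. So these two points correspond. Let $T_1$ be the transform of $T$. Let the elements $\exp(rY_j)\eta_j$ represent the classes in the stable class of $\exp(rY)\eta$ in $L$, the index $j=1$ denoting that element itself. Then
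$$\tr_eb_e(r)=c_e\sum_jm_j\,\kappa_e(j)\,[\exp(rY_j)\eta_j].$$
Here $m_j>0$ is independent of $e$, and $\kappa_e(j)$ is the ratio of the transfer factors at $j$ and at $1$. By 1.4(3), applied to a chart of $L'_e$, the coefficients do not depend on $r$.

Since transfer commutes with induction, $\tr_eb_e$ and $b$ have the same limit. By 3.1(1), the non-compact part of $\tr_eb_e$ equals $b$. The ray $j=1$ is non-compact, so $c_e$ is independent of $e$. It remains to cancel the compact parts, and for this it is enough to prove

(1) there is a permutation $e\mapsto e'$ of $E_\cW$ such that $\kappa_{e'}(j)=-\kappa_e(j)$ whenever the ray $j$ is compact.

Let $\beta$ be a root of $T$ restricting to $\alpha$, and let $k$ be the length of its $\theta$-orbit. The character $N\beta$ is proportional to $H$, so it is a cocharacter of $Z(\hat M)^{\Gamma,\hat\theta}$. It lifts to $\hat T_{sc}$; the indices $sc$ and $ad$ refer to $L$. Put $t_0=N\beta(e^{\pi i/k})$. Since $\langle N\beta,\check\alpha\rangle=2k$, we have $\check\alpha(t_0)=1$. By lemma 2.1, $\tilde s\mapsto t_0\tilde s$ permutes $E_\cW$. This is our permutation.

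We recall the formula for $\kappa_e(j)$ ([KS] theorem 5.1.D; for $K$-spaces it is read off the definition in [I] 2.2, 2.3). Conventions about inverses play no role, since the result will be a sign. The number $\kappa_e(j)$ is the pairing of
$$\mathrm{inv}_j\in H^1(\R,T_{1,sc}\to(1-\theta)T_1)\quad\text{and}\quad(a_e,s)\in H^1(W_\R,\hat T/\hat T^{\hat\theta,0}\to\hat T_{ad}).$$
The first class does not depend on $e$. In the second, $a_e(\tau)=u_e(\tau)u^\circ(\tau)^{-1}$. The elements $u_e(\tau)\in\hat L'_e\mathcal M'$ and $u^\circ(\tau)\in\hat L^{\hat\theta,0}\rtimes W_\R$ lie over $\tau$, and act on $\hat T$ as $\tau$ acts on the dual of $T_1$. The cocycle relation is $(1-\hat\theta)a_e(\tau)=s\,\tau(s)^{-1}$.

Complex conjugation for $T_1$ is complex conjugation for $T$ followed by $\rho$. Choose $u(\tau)\in\mathcal M'$ over $\tau$, acting as $\tau$ does on the dual of $T$. Choose a representative $n\in\hat L_{SC}$ of $\rho$ which is fixed by $\mathrm{ad}_{\tilde s}$ and maps into $\hat L'_e$. Then we can take $u_e(\tau)=u(\tau)$ for $\tau\in\C^\times$, and $u_e(\tau)=n\,u(\tau)$ otherwise.

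Do the same for $e'$, with a representative $xn$, where $x\in\hat T_{sc}$. Then $a_{e'}/a_e$ is $1$ on $\C^\times$ and $x$ elsewhere. The fact that $\mathrm{ad}_{t_0\tilde s}$ fixes $xn$ gives
$$(1-\hat\theta)x=t_0\,\rho(t_0)^{-1}\quad\text{in }\hat T_{sc}.$$
So $(a_{e'}/a_e,t_0)$ lifts to a cocycle of the complex $\hat T_{sc}/\hat T_{sc}^{\hat\theta}\hookrightarrow\hat T_{sc}$. This complex is dual to $T_{1,ad}\to(1-\theta)T_{1,ad}$, which is quasi-isomorphic to the torus $T_{1,ad}^\theta$.

By functoriality, $\kappa_{e'}(j)/\kappa_e(j)$ is the Tate--Nakayama pairing of the image $v_j\in H^1(\R,T_{1,ad}^\theta)$ of $\mathrm{inv}_j$ with the image of $t_0$ in $\hat T_{sc}/(1-\hat\theta)\hat T_{sc}$. As $N\beta$ restricts to $k\alpha$, the latter image is $\alpha(-1)$. The ratio is therefore $\alpha(v_j)\in H^1(\R,U(1))=\{\pm1\}$.

Now $U(1)$ is the compact torus of the adjoint group of $L_\eta$, and $\alpha(v_j)$ is the class which twists $\mathfrak{sl}_2(\R)$ into the derived algebra of $L_{\eta_j}$. It equals $-1$ exactly when that algebra is compact. This proves (1) and the lemma. $\square$

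\subsection{The function $\varphi_f$ at a real wall}

\ass{Proposition}{We have $\varphi_f(\exp(rH)\eta)\sim0$.}

Proof. For $e_1|G$, put
$$R^{e_1}=S_0^{e_1}(\bd(rH),f^{e_1})+\sum_{e\in E_\cW,\ e\le e_1}\ell_e\,\cT S_e^{e_1}(b_e,f^{e_1}).$$
The sum has at most one term. If it is empty, then $\eta'$ is regular in $L'_{e_1}$, and $R^{e_1}\sim0$ by 1.3(4). If not, then $H$ lies in the derived algebra of $L'_{e_1}$. By 1.4(3), $\bd(rH)$ is then a constant multiple of the stable orbital integral at $\exp(rH)\eta'$. So $R^{e_1}$ is, up to a constant, the principal term $R$ formed for the space $L'_{e_1}$.

By 1.3(2) and 2.1(1),
$$\sum_{e_1|G}i(e_1)R^{e_1}=\varphi_f(\tr\bd(rH))+I_M^G(\tr\bd(rH),f)+\ell\;\cT I_L^G\Big(\sum_{e\in E_\cW}\tr_eb_e,f\Big).$$
By lemmas 3.2 and 2.1, the last term is $|\check\alpha|\,\cT I_L^G(b,f)$. By 3.1(2), the right side is thus $\sim\varphi_f(\tr\bd(rH))$.

In case (B) this is zero, and induction gives $R^{e_1}\sim0$ for the principal term. In case (A) it follows that $R^{e_1}\sim0$ for every $e_1$, so $\varphi_f(\tr\bd(rH))\sim0$. We conclude by 1.4(2). $\square$

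\section{Estimates}

From now on test functions are $K$-finite, and tori are arbitrary.

\subsection{Multipliers}
A {\it multiplier} is the Laplace transform $w$ of a $W$-invariant compactly supported distribution on $\mathfrak h_\R$. By [A3] theorem III.4.2, for every $K$-finite $f\in C_c^\infty$ there is a unique $wf\in C_c^\infty$, with the same $K$-types, such that $\pi(wf)=w(\mu_\pi)\pi(f)$ for all irreducible admissible $\pi$. Here $\mu_\pi$ is the infinitesimal character. The radius of the support of $f$ increases at most by that of the distribution.

We apply this to twisted spaces by translating by an element which normalises $K$. If there is a central character, we integrate over the central torus.

A family $(w_t)_{t\ge0}$ of multipliers is {\it slow} if, for some $C$,
$$|w_t(\nu)|\le C(1+|\nu|)^Ce^{Ct(1+|\re\nu|)}.$$
Slow families form a $\fZ(G)$-module containing the constant family $1$. They remain slow when pulled back to a Levi or endoscopic group. Let $\|\cdot\|$ be an algebraic norm on the real points. We have

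(1) for a slow family, there is $C$ such that $|w_tf|\le Ce^{Ct}$ and $w_tf$ is supported in $\|x\|\le Ce^{Ct}$.

The support is given by the Paley--Wiener--Schwartz theorem and Arthur's theorem. The bound follows from the Plancherel inversion formula, because $\re\mu_\pi$ is bounded on the tempered representations which contain a given $K$-type.

\subsection{Estimate of the non-invariant integrals}
Write $V=V_s\oplus V_c$ for the split and compact parts of a chart. Let $\chi$ be the differential of a non-trivial algebraic character of $T^{\theta,0}$, and let $c\in\R$. Consider the set $\{\re\chi=c\}$ if $\chi$ is non-zero on $V_s$, and the set $\{\chi\in ic+2\pi i\mathbb Z\}$ otherwise. An {\it arrangement} $\cH$ is a finite union of such sets. Its chambers are convex polyhedra, finite in number up to translation. Put $d_\cH(X)=\min(1,\mathrm{dist}(X,\cH))$.

A function $|1-ae^{\chi(X)}|$ is bounded below by a multiple of some $d_\cH$. So there is an arrangement which contains all points that are not strongly regular, and for which $|D|$ is bounded below by a multiple of a power of $d_\cH$.

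Suppose given, for each multiplier $w$, a function $u_w$ on the strongly regular points. We call $w\mapsto u_w$ {\it moderate} if on each chart there are $\cH$ and $k$ with the following property. For every slow family there is $C$ such that
$$u_{w_t}(X)=0\ \text{ for }|X_s|>C(1+t),\qquad d_\cH(X)^k\,|u_{w_t}(X)|\le Ce^{Ct}.$$
Moderate maps form a vector space.

\ass{Lemma}{The maps $w\mapsto J_M^G(\gamma,wf)$ and $w\mapsto J_M^G(\tr\bd,wf)$ are moderate.}

Proof. By 1.4(1) it suffices to treat the first map. Integration over the central torus reduces us to the case without central character. Let $\gamma$ lie on a fixed chart and let $R\ge1$.

If $\|x^{-1}\gamma x\|\le R$, then $\|\gamma\|$ is bounded in terms of $R$. If moreover $|D(\gamma)|\ge1/R$, then $\inf\{\|ax\|:a\in T^{\theta,0}(\R)\}$ is bounded in terms of $R$, by Harish-Chandra's compactness lemma. The best bounds are semialgebraic functions of $R$, so they are $O(R^m)$ for some $m$.

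The weight $v_M$ and the volume of balls grow at most polynomially in the norm. So there are $C$ and $m'$ such that, for all $R$ and all $h$ supported in $\|x\|\le R$,
$$|J_M^G(\gamma,h)|\le C\,(R+|D(\gamma)|^{-1})^{m'}\sup|h|,$$
and the integral vanishes for $\|\gamma\|>CR^m$. Now apply 4.1(1). $\square$

\subsection{An elementary lemma}

\ass{Lemma}{Let $\cH$ be an arrangement, $k\ge0$ an integer and $U$ a constant coefficient operator on $V$. There are $z_1,\dots,z_m\in\fZ(G)$ such that, for every smooth function $u$ on $V-\cH$,
$$\sup|Uu|\le\sum_j\sup\,d_\cH^k\,|z_{j,T}u|.$$}

Proof. Convex polyhedra have the cone property. So there is a finite set of closed parallelepipeds $\Pi$ with vertex $0$ such that, for each $X\notin\cH$, one of the sets $X+\Pi$ avoids $\cH$. Fix such a $\Pi$.

On the line, let $g$ be $x_+^{N+1}/(N+1)!$ times a cutoff equal to $1$ near $0$. The Dirac measure is $g^{(N+2)}$ plus a smooth function with support in a small interval $[0,\varepsilon]$. Taking products along the edges of $\Pi$, we get a finite identity
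$$v(0)=\sum_a\int g_a(Y)\,D_av(Y)\,dY.$$
The $g_a$ are of class $C^N$ and supported in $\Pi$, and the $D_a$ have constant coefficients.

Let the $U_i$ be finitely many generators of the constant coefficient operators as a module over the $z_T$. Take $N=k+\max\deg U_i$, and write $D_aU=\sum_iU_i\,z_{a,i,T}$. Integrating by parts,
$$Uu(X)=\sum_{a,i}\int(U_i^*g_a)(Y)\,(z_{a,i,T}u)(X+Y)\,dY.$$
The function $U_i^*g_a$ is of class $C^k$ and vanishes outside $\Pi$. By Taylor's formula it is bounded by a constant times $d_\cH(X+Y)^k$. The lemma follows. $\square$

\section{Return to the non-invariant integrals}

\subsection{Weighted characters}
Let $I_{mer}(L)$ be the space of $g\in I_{ac}(L,K)$ such that $I(\pi,\lambda,g)$ is defined and extends to an element of $\Mer(L)$, for every tempered $\pi$. Define $SI_{mer}(L'_e)$ in the same way, with stable tempered characters. We have

(1) $\phi_L(f)\in I_{mer}(L)$.

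Indeed $J_L^G(\pi_\lambda,f)$ is the trace of a product of two matrices, indexed by finitely many $K$-types. The first is the induced representation applied to $f$, and its entries are Paley--Wiener functions. The second is a polynomial in the derivatives of normalised intertwining operators and of logarithms of normalising factors.

By [A4] theorem 2.1 and section 3, the normalised operators are rational, with poles on root hyperplanes. The normalising factors are products of quotients of $\Gamma$ functions of arguments $a\langle\lambda,\check\alpha\rangle+c$, with $a$ real. In a vertical strip, $\Gamma'/\Gamma$ and its derivatives have finitely many poles and polynomial growth. Finally there is no pole on $i\cA_L^*$ ([A5] proposition 2.3, [W2] 2.7). This proves (1).

Transfer preserves $K$-finiteness, uniformly in the $K$-types. A stable tempered character transfers to a finite combination of tempered characters, compatibly with infinitesimal characters and with twisting by $\lambda$ ([IV] section 3). Hence

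(2) transfer maps $I_{mer}(L)$ into $SI_{mer}(L'_e)$.

Elements of $I$ and $SI$ are determined by tempered characters, so multipliers act on $I(L,K)$ and $SI(L'_e,K)$. They move supports by a bounded amount in $\cA_L$, so the action extends to the spaces $I_{ac}(L,K)$ and $SI_{ac}(L'_e,K)$. It multiplies $I(\pi,\lambda,g)$ by $w(\mu_\pi+\lambda)$. Hence

(3) multipliers preserve $I_{mer}$ and $SI_{mer}$, and commute with $\phi_L$ and with transfer.

\subsection{Elimination}
A {\it system} is a family $g=(g_e)_{e\in E}$ with $g_e\in SI_{mer}(L'_e)$. Define functions on the strongly $G$-regular elements of $L'_e(\R)$ by
$$\Sigma_e(g)(\delta)=\sum_{e_1\ge e}S_e^{e_1}(\delta,g_{e_1}).$$
The system is {\it bounded} if, for each $e\ne0$, the function $H_{L'_e}$ is bounded on the support of $\Sigma_e(g)$. It is {\it good} if moreover $w\mapsto\Sigma_0(wg)$ is moderate. Both conditions are linear in $g$.

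A $K$-finite function $f\in C_c^\infty(G(\R))$ defines a system $g(f)$, with $g(f)_e=i(e)\phi_L(f)^e$ for $e|L$. By 5.1(3), $w\,g(f)=g(wf)$. Summing 1.3(2) over $L_1$ and using 1.3(1), we get
$$(1)\qquad\begin{aligned}\Sigma_e(g(f))(\delta)&=i(e)\,J_L^G(\tr_e\delta,f)\qquad(e\ne0),\\ \Sigma_0(g(f))(\delta)&=J_M^G(\tr\delta,f)+\varphi_f(\tr\delta).\end{aligned}$$
So $g(f)$ is bounded. In case (B) it is good, by lemma 4.2.

\ass{Lemma}{For every $e\in E$ and every $h\in SI(L'_e,K)$, there is a good system $g$ with $g_e=h$ and $g_{e'}=0$ unless $e'\le e$.}

Proof. Let $E_0\subset E$ contain $0$ and all predecessors of its elements. Suppose the lemma known for every $e\notin E_0$. We first show that

(2) any bounded system can be reduced to a system supported in $E_0$ by subtracting systems given by the lemma for elements $e\notin E_0$.

Let $e\notin E_0$ be maximal with $g_e\ne0$. Any $e_1>e$ is also outside $E_0$, so $g_{e_1}=0$. Thus $\Sigma_e(g)$ is the ordinary stable orbital integral of $g_e$. As $g$ is bounded, $g_e$ is unchanged by a suitable compactly supported cutoff in $H_{L'_e}$. That is, $g_e\in SI(L'_e,K)$. Subtract the system which the lemma attaches to $g_e$. The result is bounded, its component at $e$ is zero, and its other components have changed only below $e$. Treating the elements of $E-E_0$ in decreasing order, we obtain (2).

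Now the lemma concerns only $L'_e$ and its Levi spaces, since slow families pull back to slow families. So it is enough to prove it in case (B), for $e=(G,1)$. Let $E_0$ be the set of principal elements. The lemma holds outside $E_0$ by induction. Lift $h$ to a $K$-finite function $f$, and apply (2) to the good system $g(f)$. The result is good and supported in $E_0$. Its component at the maximal element $(G,1)$ is still $h$. $\square$

\subsection{A decomposition of $\varphi_f$}
From now on we are in case (A).

\ass{Proposition}{Let $f\in I(G,K)$. There is $g\in SI_{mer}(M')$ such that the functions
$$\psi_w(\delta)=\varphi_{wf}(\tr\delta)-S^{M'}(\delta,wg)$$
have the following property. For every chart of $M'$, every slow family $(w_t)$ and every constant coefficient operator $U$, there is $C$ such that $\psi_{w_t}(\bd(X))$ vanishes for $|X_s|>C(1+t)$ and
$$|U\psi_{w_t}(\bd(X))|\le Ce^{Ct}$$
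at all strongly regular points.}

Proof. Lift $f$ to a function, and apply 5.2(2) with $E_0=\{0\}$. We obtain $g(f)=g'+g$, where $g'$ is good and $g$ is supported at $0$. We identify $g$ with its component at $0$. By 5.2(1), applied to $wf$,
$$\psi_w(\delta)=\Sigma_0(wg')(\delta)-J_M^G(\tr\delta,wf).$$
So $w\mapsto\psi_w$ is moderate. By proposition 2.4 and 1.3(3), we have $z_T\psi_w=\psi_{zw}$. Each family $(zw_t)$ is slow, so lemma 4.3 gives the bound. $\square$

\section{The map $\epsilon$}

\subsection{Definition}
For a point $\eta$ of an elliptic torus $\tilde T(\R)$ of $M$, put $\mathrm{sgn}_\eta(X)=\prod\mathrm{sgn}(i\alpha(X))$, the product being over the positive roots of $M_\eta$. We use the characterisation of orbital integrals ([B], [R]; [I] section 4) in the following form.

(1) Let $\varphi$ be an $\omega$-equivariant function which vanishes at non-elliptic elements. It is an orbital integral near a semisimple point $\eta$ if and only if, for each elliptic torus through $\eta$, the function $\mathrm{sgn}_\eta(X)\varphi(\exp(X)\eta)$ extends smoothly to a neighbourhood of $0$.

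\ass{Proposition}{For $f\in I(G,K)$, the function $\varphi_f$ is the orbital integral of a cuspidal element $\epsilon(f)$ of $I_{ac}(M)$.}

Proof. In view of 1.3(3), we check the condition in (1). Put $u(X)=\mathrm{sgn}_\eta(X)\varphi_f(\exp(X)\eta)$. Near $0$, it is smooth outside finitely many hyperplanes through $0$.

The derivatives of ordinary orbital integrals are locally bounded. By 1.4(2) and proposition 5.3, with $w_t=1$, so are those of $u$. Hence $u$ extends smoothly to the closure of each chamber. It is enough to show that the extensions agree to infinite order at a generic point $X_1$ of each hyperplane. The element $\eta_1=\exp(X_1)\eta$ has at most one pair of roots. Such a root vanishes on a real hyperplane, so it is real or imaginary.

If there is no root, or if the root is imaginary, then $M_{\eta_1}=G_{\eta_1}$. By 1.3(4), $\varphi_f$ is an orbital integral near $\eta_1$. Since $\mathrm{sgn}_\eta(X_1+X)=\pm\mathrm{sgn}_{\eta_1}(X)$, (1) shows that $u$ is smooth at $X_1$.

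If the root is real, then $\mathrm{sgn}_\eta$ is constant near $X_1$. By proposition 3.3, $\varphi_f$ and $\partial_H\varphi_f$ have no jump along the hyperplane. The operator $\Omega_T$ is $\partial_H^2$ plus terms of order at most one in $\partial_H$, and $\Omega_T\varphi_f=\varphi_{\Omega f}$. By induction on $m$, for all $f$ at once, $\partial_H^m\varphi_f$ has no jump.

So $\varphi_f$ is locally an orbital integral. The elliptic classes on which $H_M$ is bounded form a relatively compact set, and an invariant partition of unity gives $\epsilon(f)\in I_{ac}(M)$. $\square$

An element of $I_{ac}(M)$ is determined by its orbital integrals. So $\epsilon$ is unique and linear, and proposition 2.4 gives $\epsilon(zf)=z\epsilon(f)$. This proves (i) of the theorem.

\subsection{The Fourier transform}
Fix $f$. Let ${\bf M}'$ run over the finitely many classes of elliptic relevant data of $M$, and let $g_{{\bf M}'}$ be given by proposition 5.3. For a slow family, put
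$$\Psi_{{\bf M}',t}=\epsilon(w_tf)^{{\bf M}'}-w_tg_{{\bf M}'}.$$
Its stable orbital integral is $\psi_{w_t}$, which has bounded support. So $\Psi_{{\bf M}',t}\in SI(M')$.

An elliptic character $\pi$ of $M(\R)$ is a sum of transfers of stable tempered virtual characters $\pi_{{\bf M}'}$, whose infinitesimal characters correspond to $\mu_\pi$ ([IV] section 3). Therefore $I(\pi,X,\epsilon(w_tf))$ is a Schwartz function, and
$$(1)\qquad I(\pi,\lambda,\epsilon(w_tf))=\sum_{{\bf M}'}\Big(I(\pi_{{\bf M}'},\lambda,\Psi_{{\bf M}',t})+w_t(\mu_\pi+\lambda)\,I(\pi_{{\bf M}'},\lambda,g_{{\bf M}'})\Big).$$
Take $w_t=1$. The first terms are Paley--Wiener functions, and the second terms belong to $\Mer(M)$. This proves (ii).

\subsection{$K$-finiteness}
Let $\pi$ run, up to scalars, over the elliptic representations of $M(\R)$ whose central character is trivial on $A_M(\R)^0$. Only finitely many have $\mu_\pi$ in a given bounded set. Moreover

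(1) the imaginary part of $\mu_\pi$ is bounded.

Indeed, $\pi$ comes from a discrete series representation of a Levi subgroup $M_1$ and from a twisted Weyl element $\tilde r$ with no fixed vector in $\cA_{M_1}/\cA_M$ ([W2] 2.11, [IV] 1.2). The imaginary part of $\mu_\pi$ is the differential $\nu$ of the central character on $A_{M_1}$. It vanishes on $\cA_M$, and $(\tilde r-1)\nu$ is prescribed by $\omega$. So $\nu$ takes finitely many values.

\ass{Proposition}{For all but finitely many $\pi$, the function $I(\pi,\lambda,\epsilon(f))$ is identically zero.}

Proof. Normalise $\Omega$ by $\Omega(\nu)=(\nu,\nu)$, and put $w_t=\cosh(t\sqrt\Omega)$. This family is slow, because $|\re\sqrt{(\nu,\nu)}|\le|\re\nu|$. Fix $\pi$, and fix $\lambda\in i\cA_M^*$ with $|\lambda|\le1$. Put $l(h)=I(\pi,\lambda,\epsilon(h))$ and $a^2=\Omega(\mu_\pi+\lambda)$.

By (i) of the theorem, $l((\Omega-a^2)h)=0$ for all $h\in I(G,K)$. The function $(w_t-\cosh ta)/(\Omega-a^2)$ is a multiplier. Hence
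$$(2)\qquad l(w_tf)=\cosh(ta)\,l(f).$$

We now bound the left side by 6.2(1). The $g_{{\bf M}'}$ are $K$-finite, so the second terms vanish when $|\re\mu_\pi|$ is large. We compute the first terms by the Weyl integration formula. By proposition 5.3, $\psi_{w_t}$ is $O(e^{Ct})$ and is supported in $|X_s|\le C(1+t)$. A tempered character multiplied by $|D|^{1/2}$ grows at most polynomially in $X_s$. So there is a constant $c$, depending on $f$ but not on $\pi$ or $\lambda$, such that
$$(3)\qquad l(w_tf)=O(e^{ct})\quad\text{as }t\to\infty.$$
The implied constant may depend on $\pi$.

By (1), for all but finitely many $\pi$, the estimate (3) holds and
$$(\re a)^2\ge\re(a^2)=|\re\mu_\pi|^2-|\mathrm{Im}(\mu_\pi+\lambda)|^2>c^2$$
for all our $\lambda$. Then (2) and (3) force $l(f)=0$. So $I(\pi,\lambda,\epsilon(f))$ vanishes for $|\lambda|\le1$, and it vanishes identically by (ii). $\square$

The function $\epsilon(f)$ is cuspidal. By the proposition, all its cutoffs by compactly supported functions of $H_M$ have Fourier transforms supported on one finite set of components of the tempered spectrum. By the theorem of Delorme and Mezo ([DM], [W2] 6.2), these cutoffs are represented by functions with $K$-types in one finite set. A partition of unity on $\cA_M$ then gives $\epsilon(f)\in I_{ac}(M,K)$. This proves (iii) and completes the proof of the theorem. $\square$

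\medskip
{\bf Remark.} The vanishing assertion of [IX] proposition 8.9(i) also follows. Suppose that the Fourier transform of $f$ is supported on the family induced from the twists of one elliptic representation $\sigma$ of a Levi space $L$, with $\dim\cA_L<\dim\cA_M$. For each $\pi$ and generic $\lambda$, there is $z\in\fZ(G)$ which vanishes on $\mu_\sigma+\cA_{L,\C}^*$ but not at $\mu_\pi+\lambda$. Then $zf=0$, so $I(\pi,\lambda,\epsilon(f))=0$. Hence $\epsilon(f)=0$.

\bigskip
{\bf Bibliography}

\medskip
[A1] J. Arthur: {\it The local behaviour of weighted orbital integrals}, Duke Math. J. 56 (1988), p. 223--293

[A2] J. Arthur: {\it Stabilization of a family of differential equations}, Proc. Sympos. Pure Math. 68 (2000)

[A3] J. Arthur: {\it A Paley--Wiener theorem for real reductive groups}, Acta Math. 150 (1983), p. 1--89

[A4] J. Arthur: {\it Intertwining operators and residues I. Weighted characters}, J. Funct. Anal. 84 (1989), p. 19--84

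[A5] J. Arthur: {\it Canonical normalization of weighted characters and a transfer conjecture}, C. R. Math. Acad. Sci. Soc. R. Can. 20 (1998), p. 33--52

[A6] J. Arthur: {\it Parabolic transfer for real groups}, J. Amer. Math. Soc. 21 (2008), p. 171--234

[AC] J. Arthur, L. Clozel: {\it Simple algebras, base change, and the advanced theory of the trace formula}, Annals of Math. Studies 120 (1989)

[B] A. Bouaziz: {\it Int\'egrales orbitales sur les groupes de Lie r\'eductifs}, Ann. Sci. ENS 27 (1994), p. 573--609

[DM] P. Delorme, P. Mezo: {\it A twisted invariant Paley--Wiener theorem for real reductive groups}, Duke Math. J. 144 (2008), p. 341--380

[KS] R. Kottwitz, D. Shelstad: {\it Foundations of twisted endoscopy}, Ast\'erisque 255 (1999)

[L] J.-P. Labesse: {\it Noninvariant base change identities}, M\'em. Soc. Math. France 61 (1995)

[MW] C. Moeglin, J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue}, Progress in Math. 316 and 317, Birkh\"auser (2016)

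[R] D. Renard: {\it Int\'egrales orbitales tordues sur les groupes de Lie r\'eductifs r\'eels}, J. Funct. Anal. 145 (1997), p. 374--454

[S] D. Shelstad: {\it Characters and inner forms of a quasi-split group over $\R$}, Compositio Math. 39 (1979), p. 11--45

[W1] J.-L. Waldspurger: {\it L'endoscopie tordue n'est pas si tordue}, Memoirs AMS 908 (2008)

[W2] J.-L. Waldspurger: {\it La formule des traces locale tordue}, in the volume of the same title by C. Moeglin and J.-L. Waldspurger, Memoirs AMS 1198 (2018)

[I], [II], [IV], [V], [IX] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue} I, II, IV, V, IX (2014), the chapters of [MW] with the same numbers; [IX] is arXiv:1412.2565

[X] C. Moeglin, J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue X: stabilisation spectrale}, arXiv:1412.2981, chapter X of [MW]

\end{document}
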